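\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Foliation from an explicit calibration]{Foliating the sides of Lawson's cones from an explicit calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mooney and Yang proved that for all $k,\,l \geq 1$, both sides of the cone over $\mathbb{S}^k \times \mathbb{S}^l$ are foliated by minimizers of a parametric elliptic functional with analytic integrand. We give a short proof. We write down a divergence-free vector field, take the integrand to be the support function of its image, and find the leaves by one integration. We also compute the rate at which the leaves approach the cone.
\end{abstract}
\maketitle

\section{Introduction}
Area-minimizing hypersurfaces in $\mathbb{R}^{n+1}$ have no singularities if $n \leq 6$ \cite{S}. This fails for $n = 7$, as Bombieri-De Giorgi-Giusti showed by foliating the two sides of the cone over $\mathbb{S}^3 \times \mathbb{S}^3$ with minimal hypersurfaces \cite{BDG}.

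Singularities appear earlier for parametric elliptic functionals
\begin{equation}\label{PEF}
A_{\Phi}(\Sigma) := \int_{\Sigma} \Phi(\nu)\,dA.
\end{equation}
Here $\Sigma \subset \mathbb{R}^{n+1}$ is an oriented hypersurface with unit normal $\nu$. The integrand $\Phi$ is one-homogeneous, positive and $C^2$ away from the origin, and the set $\{\Phi < 1\}$ is uniformly convex. We call $\Sigma$ a minimizer if each bounded piece of it has least energy among compactly supported integral currents (in particular, oriented hypersurfaces) with the same boundary. Minimizers are smooth for $n = 2$ by work of Almgren-Schoen-Simon \cite{ASS}. The model singular examples are the Lawson cones
$$C_{kl} := \{|x| = |y|\} \subset \mathbb{R}^{k+l+2}, \quad x \in \mathbb{R}^{k+1},\ y \in \mathbb{R}^{l+1}.$$
Morgan used a calibration to prove that $C_{kk}$ minimizes a functional of the form (\ref{PEF}) for every $k \geq 1$ \cite{Mor}. Mooney-Yang treated all $k$ and $l$, and produced a foliation as well \cite{MY1}. Their foliation became the starting point for the solution of the anisotropic Bernstein problem \cite{MY2}.

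The aim of this paper is to give a simpler proof of the main result of \cite{MY1}:

\begin{thm}\label{Main}
Let $k,\,l \geq 1$. There is a parametric elliptic functional $A_{\Phi}$, with $\Phi$ analytic on $\mathbb{R}^{k+l+2} \setminus \{0\}$, such that both components of $\mathbb{R}^{k+l+2} \setminus C_{kl}$ are foliated by analytic minimizers of $A_{\Phi}$. The cone $C_{kl}$ also minimizes $A_{\Phi}$.
\end{thm}

The proof in \cite{MY1} starts from the integrand. The leaves then solve a singular nonlinear second-order ODE, which is handled by a fixed point argument and a trapping region in the phase plane. The integrand is assembled from two pieces, and is improved from $C^{2,\,1}$ to smooth by gluing and from smooth to analytic by Fourier approximation.

We start instead from the calibration. Let $X$ be a zero-homogeneous, divergence-free vector field with the symmetries of $C_{kl}$. If the image of $X$ is a uniformly convex hypersurface, then its support function $\Phi$ is an elliptic integrand for which $X$ is a calibration. The calibrated hyperplanes are integrable by symmetry, so there is no Euler-Lagrange equation to solve. Since one analytic formula defines $X$ on both sides of the cone, there is also nothing to glue. What remains is to check that a plane curve is convex, and for our choice of $X$ this is a short calculation (Lemma \ref{Technical}).

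\begin{rem}
Several ingredients come from earlier work. Invariant calibrations built from a homogeneous potential in the $(|x|,\,|y|)$ plane go back to Lawson \cite{L}; see also \cite{Dav} and \cite{Z}. The closest precedent for our argument is Morgan's use of a calibration together with a suitably chosen integrand \cite{Mor}. Mooney chose the solution before the integrand in \cite{M}, where the integrand is then found from a linear hyperbolic equation. The point of the present paper is to choose the field so that its \emph{entire} image is the boundary of the Wulff shape, which yields the integrand and all the leaves at once.
\end{rem}

\begin{rem}
As in \cite{MY1}, the leaves on each side are the dilations of a single hypersurface asymptotic to $C_{kl}$. Unlike the method of \cite{MY1}, ours does not apply to an integrand that is given in advance, such as area.
\end{rem}

Section \ref{MainSection} contains the proof of Theorem \ref{Main}, which is self-contained. In Section \ref{Discussion} we compute the decay rate of the leaves and describe some variants of the construction.

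\section{Proof of Theorem \ref{Main}}\label{MainSection}

\subsection{Calibration Notation}
Write $r = |x|$ and $s = |y|$. For $\epsilon \in [0,\,1)$, to be fixed in Lemma \ref{Technical}, let
\begin{equation}\label{Norm}
N(r,\,s) := \left(lr^4 + ks^4 - \epsilon(r^2-s^2)^2\right)^{1/4}, \quad \alpha := \frac{rN_r}{N}, \quad \beta := \frac{sN_s}{N}.
\end{equation}
The polynomial $N^4$ is homogeneous and has nonnegative coefficients, so $\alpha,\,\beta \geq 0$ and $\alpha + \beta = 1$. From the potential $H := r^{k+1}s^{l+1}/N$ we form the zero-homogeneous functions
$$a := \frac{H_s}{r^ks^l} = (l+\alpha)\frac{r}{N}, \quad b := \frac{H_r}{r^ks^l} = (k+\beta)\frac{s}{N}$$
and the vector field
$$X := \left(a\frac{x}{r},\, -b\frac{y}{s}\right) = \frac{1}{N}\big((l+\alpha)x,\, -(k+\beta)y\big).$$
Away from the origin $X$ is bounded and analytic, and
\begin{equation}\label{Div}
\operatorname{div} X = \frac{(r^ks^la)_r - (r^ks^lb)_s}{r^ks^l} = \frac{H_{sr} - H_{rs}}{r^ks^l} = 0.
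\end{equation}

\subsection{Integrand Notation}
We regard $a$ and $b$ as continuous functions of $t = s/r \in [0,\,\infty]$, and we define
\begin{equation}\label{PhiDef}
\Phi(x,\,y) := \max_{t \in [0,\,\infty]} \big(a(t)|x| + b(t)|y|\big).
\end{equation}
This function is one-homogeneous, even, and positive away from the origin. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Comass}
X(z) \cdot \xi \leq \Phi(\xi) \quad \text{for all } z \neq 0 \text{ and all } \xi \in \mathbb{R}^{k+l+2}.
\end{equation}
Exchanging $(x,\,k)$ with $(y,\,l)$ exchanges $a$ with $b$, replaces $t$ by $1/t$, preserves $\Phi$, and reverses the sign of $X$. We refer to this as \emph{the symmetry}.

\subsection{Convexity of the Image}
Evaluating at $(r,\,s) = (1,\,t)$, we view $N,\,\alpha,\,\beta,\,a,\,b$ as analytic functions of $t \in \mathbb{R}$. The function $b$ is odd and the others are even. Since $tN' = \beta N$, we have
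$$-tNa' = \beta(l+\alpha) + t\beta', \quad Nb' = \alpha(k+\beta) + t\beta'.$$
Where $b' \neq 0$, the curve $(a,\,b)$ thus has normal $(1,\,g)$, with
\begin{equation}\label{Slope}
g := -\frac{a'}{b'} = \frac{1}{t} \cdot \frac{\beta(l+\alpha) + t\beta'}{\alpha(k+\beta) + t\beta'}.
\end{equation}
The following lemma says that this curve is uniformly convex.

\begin{lem}\label{Technical}
If $\epsilon > 0$ is small, then $b' > 0$ and $g' > 0$ on $\mathbb{R}$. Moreover, $g$ is an odd analytic diffeomorphism of $\mathbb{R}$, and $g(1) = 1$.
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{Technical}}]
We first work on $[0,\,1]$. From (\ref{Norm}) we get
\begin{equation}\label{Beta}
\beta = \frac{kt^4 + \epsilon t^2(1-t^2)}{l + kt^4 - \epsilon(1-t^2)^2}.
\end{equation}
When $\epsilon = 0$ this gives $\beta/\alpha = kt^4/l$ and $t\beta' = 4\alpha\beta$. Hence
$$Nb' = \alpha(k+5\beta) > 0, \quad g = \frac{kt^3}{l} \cdot \frac{l+5\alpha}{k+5\beta}.$$
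Using that $k,\,l \geq 1$ and $\alpha\beta \leq 1/4$, we find for $\epsilon = 0$ and $t > 0$ that
\begin{equation}\label{Key}
\frac{tg'}{g} = 3 - \frac{20\alpha\beta}{l+5\alpha} - \frac{20\alpha\beta}{k+5\beta} \geq 3 - \frac{140\alpha\beta}{6 + 25\alpha\beta} \geq \frac{1}{7}.
\end{equation}
So for $\epsilon = 0$ we have $g' > 0$ except at $t = 0$, where $g'$ vanishes. The role of $\epsilon$ is to remove this zero.

By continuity, $b' > 0$ on $[0,\,1]$ for small $\epsilon$, and $g = -a'/b'$ is jointly analytic in $(t,\,\epsilon)$ near $[0,\,1] \times \{0\}$. By (\ref{Beta}) we have $\beta = \frac{\epsilon}{l-\epsilon}t^2 + O(t^4)$, so (\ref{Slope}) gives
\begin{equation}\label{AtZero}
g'(0) = \frac{(l+3)\epsilon}{k(l-\epsilon)}.
\end{equation}
Therefore $\partial_{\epsilon}g' > 0$ at $(t,\,\epsilon) = (0,\,0)$, and hence on a square $[0,\,\delta]^2$. For $0 < \epsilon \leq \delta$ it follows that $g' > g'|_{\epsilon = 0} \geq 0$ on $[0,\,\delta]$. On $[\delta,\,1]$ we have $g' > 0$ for small $\epsilon$ by (\ref{Key}) and continuity. At $t = 1$, formula (\ref{Beta}) gives $l\beta = k\alpha$, so $g(1) = 1$ by (\ref{Slope}).

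Now let $\tilde{a},\,\tilde{b},\,\tilde{g}$ be the functions obtained by exchanging $k$ and $l$, and take $\epsilon$ so small that the above applies to them as well. By the symmetry, $a(t) = \tilde{b}(1/t)$ and $b(t) = \tilde{a}(1/t)$. For $t \geq 1$ we conclude that
\begin{equation}\label{Flip}
b'(t) = t^{-2}\tilde{g}(1/t)\,\tilde{b}'(1/t) > 0, \quad g(t) = \frac{1}{\tilde{g}(1/t)}.
\end{equation}
Thus $g' > 0$ on $[1,\,\infty)$, and $g \rightarrow \infty$ as $t \rightarrow \infty$. Since $b$ and $g$ are odd, the lemma follows.
\end{proof}

\subsection{Proof of Main Theorem}
We fix $\epsilon > 0$ such that Lemma \ref{Technical} holds for both $(k,\,l)$ and $(l,\,k)$.

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
{\it The integrand.} For $m \geq 0$ we have $(a + mb)' = (m-g)b'$, so the maximum of $a + mb$ on $[0,\,\infty]$ is attained where $g(t) = m$. Hence on $\{x \neq 0\}$,
\begin{equation}\label{PhiFormula}
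\Phi(x,\,y) = |x|\,\phi\left(\frac{|y|}{|x|}\right), \quad \text{where } \phi(g(t)) := a(t) + g(t)b(t), \ t \in \mathbb{R}.
\end{equation}
The function $\phi$ is even and analytic on $\mathbb{R}$. It is therefore an analytic function of the square of its argument, and $\Phi$ is analytic on $\{x \neq 0\}$. Differentiating, we find at $m = g(t)$ that
$$\phi' = b, \quad \phi'' = b'/g' > 0, \quad \phi - m\phi' = a > 0.$$
Put $m = |y|/|x|$. The eigenvalues of $|x|D^2\Phi$ are $0$ in the radial direction, together with
$$(1+m^2)\phi'' \ \text{ (once)}, \quad \phi - m\phi' \ \text{ ($k$ times)}, \quad \phi'/m \ \text{ ($l$ times)},$$
where $\phi'/m$ means $\phi''(0)$ if $m = 0$. These last $k+l+1$ eigenvalues are positive. The symmetry gives the same conclusions on $\{y \neq 0\}$. So $\Phi$ is analytic away from the origin, and $\{\Phi < 1\}$ is uniformly convex.

\smallskip

{\it The leaves.} On $\{x \neq 0\}$ define the vector field
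$$V := \left(\frac{x}{r},\, -g(t)\frac{y}{s}\right), \quad t = s/r,$$
whose second component is $0$ when $y = 0$. By (\ref{PhiFormula}),
\begin{equation}\label{Equality}
X \cdot V = a + gb = \Phi(V).
\end{equation}
Since $g(1) = 1$, the field $V$ is normal to $C_{kl}$. By Lemma \ref{Technical} we have $tg(t) < 1$ for $|t| < 1$, so we may define
\begin{equation}\label{Leaf}
R(t) := \exp\left(\int_0^t \frac{g(\tau)}{1 - \tau g(\tau)}\,d\tau\right), \quad u(x,\,y) := \frac{|x|}{R(|y|/|x|)} \ \text{ on } \{|y| < |x|\}.
\end{equation}
The function $R$ is even, analytic, and at least $1$ on $(-1,\,1)$. It tends to infinity as $t \rightarrow 1$, because $1 - tg$ has a simple zero there. Thus $u$ is positive, analytic and one-homogeneous, and it extends continuously by zero to $C_{kl}$. Using $R' = gR/(1-tg)$ we compute
$$\nabla u = \frac{V}{(1-tg)R} \neq 0.$$
The level sets $\{u = c\}$, $c > 0$, are therefore properly embedded analytic hypersurfaces with normal $V$. They are the dilations of $\{u = 1\}$, and they foliate $\{|y| < |x|\}$.

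\smallskip

{\it Minimality.} Let $S$ be a bounded piece of a leaf or of $C_{kl}$, oriented by $\nu = V/|V|$. Let $S'$ be a competitor with the same boundary, with unit normal $\nu'$. Since $X$ is bounded, (\ref{Div}) holds across the origin in the sense of distributions. The mollifications of $X$ are then smooth and divergence-free, so they have equal fluxes through $S$ and $S'$. They converge boundedly to $X$ away from the origin, so the same is true of $X$. By (\ref{Equality}) and (\ref{Comass}),
$$A_{\Phi}(S) = \int_S X \cdot \nu\,dA = \int_{S'} X \cdot \nu'\,dA \leq A_{\Phi}(S').$$
Thus $C_{kl}$ and the leaves in $\{|y| < |x|\}$ minimize $A_{\Phi}$. The symmetry provides the foliation of $\{|x| < |y|\}$ by analytic minimizers of the same functional.
\end{proof}

\section{Discussion}\label{Discussion}

The decay rate of the leaves matters for the Bernstein problem, since in \cite{MY2} it becomes the gradient growth rate of an entire graph. In our construction this rate is
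$$\mu := g'(1) > 0.$$
Indeed, the integrand in (\ref{Leaf}) is $\frac{1}{(1+\mu)(1-\tau)} + O(1)$ near $\tau = 1$, so $(1-t)R(t)^{1+\mu}$ has a limit $c_0 > 0$ as $t \rightarrow 1$. On $\{u = 1\}$ we have $|x| = R(t)$, and therefore
$$|x| - |y| = (1-t)R(t) = (c_0 + o(1))\,|x|^{-\mu} \quad \text{as } |x| \rightarrow \infty.$$
By (\ref{Flip}) the rate is the same on the other side of the cone.

Other rates arise from other choices of $N$. For an even integer $p \geq 2$, replace (\ref{Norm}) by
$$N^p = lr^p + ks^p - \epsilon(r^2-s^2)(r^{p-2} - s^{p-2}),$$
and set $j = \min\{k,\,l\}$. We still have $l\beta = k\alpha$ at $t = 1$. For $\epsilon = 0$ we have $t\beta' = p\alpha\beta$ and
$$g = \frac{kt^{p-1}}{l} \cdot \frac{l + (p+1)\alpha}{k + (p+1)\beta}.$$
Using $k,\,l \geq j$ and $\alpha\beta \leq 1/4$ as in (\ref{Key}), we get
\begin{equation}\label{KeyP}
\frac{tg'}{g} = p - 1 - \frac{p(p+1)\alpha\beta}{l+(p+1)\alpha} - \frac{p(p+1)\alpha\beta}{k+(p+1)\beta} \geq \frac{2jp}{2j+p+1} - 1.
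\end{equation}
The right side is positive for $p \geq 4$. For $p \geq 6$ the only further change is that the right side of (\ref{AtZero}) is multiplied by $2/p$. So Section \ref{MainSection} applies for every even $p \geq 4$. Evaluating the identity in (\ref{KeyP}) at $t = 1$ shows that
$$\mu \rightarrow \frac{p(k+l)}{k+l+p+1} - 1 \quad \text{as } \epsilon \rightarrow 0.$$
For large $p$ we thus obtain rates arbitrarily close to $k+l-1$. By comparison, the examples in \cite{MY1} realize all sufficiently small positive rates, but their rates are less than $(k+l-1)/2$ and are bounded independently of $k$ and $l$.

\begin{rem}
If $k,\,l \geq 2$, then no perturbation is needed. For $p = 2$ we have $N^2 = lr^2 + ks^2$ and
$$g = t\,\frac{l+3+kt^2}{l+(k+3)t^2}, \quad 1 - tg = \frac{(1-t^2)(l+kt^2)}{l+(k+3)t^2}.$$
Here $g'(0) > 0$, and the right side of (\ref{KeyP}) is at least $1/7$, so the conclusions of Lemma \ref{Technical} hold. Computing the integral in (\ref{Leaf}), we find that the leaves are the components of
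$$\left\{(x,\,y) \neq 0 : \ \big||x|^2 - |y|^2\big|^{k+l+3} = c\left(l|x|^2 + k|y|^2\right)^3\right\}, \quad c > 0.$$
\end{rem}

\end{document}
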